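\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fg}{\mathfrak g}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Solving $x^r+y^r=dz^n$ for all exponents}
\author{Claude}
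\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\geq 7$ be a prime. We prove that, for almost all integers $d$ having no prime factor congruent to $0$ or $1$ modulo $r$, the equation $x^r+y^r=dz^n$ has no non-trivial primitive solutions for any exponent $n\geq 2$. The main step is a bound for the exponent that depends on a single prime factor of $d$ and not on its size. To obtain it we combine the modular method with a version of Mazur's argument that takes place at a CM point instead of a cusp.
\end{abstract}

\maketitle

\section{Introduction}

Let $r\geq 7$ be a prime. This paper is about the Fermat-type equation
\begin{equation}\label{E:rrn}
x^r+y^r=dz^n,
\end{equation}
where $n\geq 2$ and $d$ is a positive integer prime to $r$. We say that a solution $(a,b,c)$ is {\it primitive} when $\gcd(a,b,c)=1$, and {\it non-trivial} when $abc\neq 0$.

Write $d=d_0d_1$, where $d_1$ collects the prime factors congruent to $1$ modulo $r$. Fix a positive integer $m$ all of whose prime factors are $\equiv 1\pmod r$, and let $\calD(m)$ be the set of positive integers $d$ prime to $r$ with $d_1\mid m$. The number of its elements up to $x$ has order $x/(\log x)^{1/(r-1)}$. The coefficients usually considered in the literature form the set $\calD(1)$.

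One would like to solve \eqref{E:rrn} for all $n$ at once. Faltings' theorem deals with each fixed exponent for most $d$, and the modular method can deal with the prime exponents above some bound. These two results can only be joined if that bound is independent of $d$. There are Frey curves whose level does not involve $d_0$, but they are non-singular at the trivial solution $(1,-1,0)$, and the newform attached to this solution survives the elimination stage. We will overcome this obstruction.

Equation~\eqref{E:rrn} has been solved for all $n\geq 2$ in a few cases with $r$ small, such as $d=3$ and $r=5,7,13$ \cite{bcdf,bcdf2,bcddf}. For fixed exponents, Kraus~\cite{Kraus} showed that only finitely many coefficients in $\calD(1)$ occur. For general $r$ and varying exponent, the known results are asymptotic. Freitas and Najman~\cite{FN} exclude the solutions with $2\mid a+b$ or $r\mid a+b$ for a positive density of prime exponents, when $d$ is odd and not an $r$-th power. For $d=1$ and $250$ values of $r$, the solutions with $c$ an odd multiple of $r$ are excluded for large prime exponents in~\cite{legendre}. Closest to our work is a recent theorem of Freitas~\cite{fre26}: if $r\geq 11$, and $d\in\calD(1)$ is greater than $2$, prime to $3$ and divisible by all the primes in a certain finite set, then there are no non-trivial solutions with $\gcd(a,b)=1$ for prime exponents that are large in terms of $r$ and $d$.

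Our main result is the following.

\begin{theorem}\label{T:main}
Let $r$ and $m$ be as above. For all $d\in\calD(m)$ outside a subset of relative density zero, equation~\eqref{E:rrn} has no non-trivial primitive solutions for any $n\geq 2$.
\end{theorem}

There is no condition on the exponent and no congruence condition on the solutions. To our knowledge, for $r\geq 17$ not a single coefficient $d$ with this property was known to exist. Theorem~\ref{T:main} is a consequence of the following uniform statement.

\begin{theorem}\label{T:uniform}
Let $r$ and $m$ be as above. There are a constant $\kappa$ and a set $\calL$ of primes $\ell\equiv-1\pmod r$, of positive density, such that the following holds for every $\ell\in\calL$. Let $d\in\calD(m)$ be divisible by $\ell$, and let $(a,b,c)$ be a non-trivial solution to~\eqref{E:rrn} with $\gcd(a,b)=1$. Then every prime factor of $n$ is at most $\ell^\kappa$. Moreover, for fixed $\ell$, only finitely many pairs $(a,b)$ occur as $d$ and $n$ vary.
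\end{theorem}

As in \cite[\S 3]{fre26}, we use a prime factor of $d$ to compare a Frey curve with its value at the trivial solution. We choose a Frey curve for which this value has $j$-invariant $1728$, so that we are left with a mod~$p$ representation with image in the normalizer of a Cartan subgroup. The usual way to continue is Mazur's formal immersion argument at a cusp \cite{Mazur,DM,Ellenberg}. It does not apply here: our curve is defined over $K=\Q(\zeta_r)^+$, and a rational prime of bad reduction has, in general, primes of good reduction above it.

We argue instead at the prime $\fp_r$ of $K$ above $r$, where the Frey curve is extremely close to the CM curve. Fix a valuation $v$ on $\Qbar$ with $v(r)=1$. The next theorem is the main new ingredient.

\begin{theorem}\label{T:cartan}
Let $\chi$ be a character of $\Gal(K/\Q)$ with $\chi^2\neq 1$. There is a constant $\kappa_0$, depending only on $r$, with the following property. Let $p>\kappa_0$ be a prime and $E/K$ an elliptic curve. Suppose that the image of $\rhobar_{E,p}$ normalizes a Cartan subgroup $C$, split or non-split, and that the image of inertia at $\fp_r$ is a subgroup of order $4$ of $C$. Then $w=j(E)-1728$ satisfies
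\[
v\Big(\sum_{\sigma\in\Gal(K/\Q)}\chi(\sigma)\,\sigma(w)\Big)\geq 2v(w)-\kappa_0\log p .
\]
\end{theorem}

For the Frey curve, $v(w)$ is at least about $2p$, while the left side is $v(w)+O(1)$. Since $v(w)$ is so large, we do not need a formal immersion modulo $r$. It suffices to have a non-vanishing result in characteristic zero together with a height estimate.

Throughout, implied constants depend at most on $r$ and $m$.

\section{The Frey curve}

Let $\zeta=\zeta_r$ and $\Phi_r(x,y)=(x^r+y^r)/(x+y)$. For $k$ prime to $r$ set
\[
\mu_k=2-\zeta^k-\zeta^{-k},\qquad f_k(x,y)=(x+y)^2-\mu_kxy ,
\]
so that $\Phi_r=f_1f_2\cdots f_{(r-1)/2}$. Each of $\mu_1$, $\mu_2$ and $\mu_2-\mu_1$ generates $\fp_r$.

Let $a,b$ be coprime integers. We use the following classical facts (see \cite[\S 2]{fre}). The numbers $a+b$ and $f_k(a,b)$, for $1\leq k\leq (r-1)/2$, are pairwise coprime away from $\fp_r$. The prime factors of $\Phi_r(a,b)$ other than $r$ are $\equiv 1\pmod r$. Finally, $v(\Phi_r(a,b))$ is $1$ if $r\mid a+b$ and $0$ otherwise. Comparing valuations in $(a+b)\Phi_r(a,b)=dc^p$ gives at once the next lemma.

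\begin{lemma}\label{L:factor}
Let $d\in\calD(m)$ and let $(a,b,c)$ be a non-trivial solution to~\eqref{E:rrn} with $\gcd(a,b)=1$ and prime exponent $n=p$. Then
\begin{enumerate}
\item[(i)] $d_0\mid a+b$;
\item[(ii)] $\Phi_r(a,b)=m'c_1^p$ for integers $c_1$ and $m'\mid rm$;
\item[(iii)] if $r\mid a+b$, then $r^{p-1}\mid a+b$.
\end{enumerate}
\end{lemma}

Put
\[
s=a+b,\qquad A=\frac{\mu_2\,f_1(a,b)}{\mu_2-\mu_1},\qquad B=-\frac{\mu_1\,f_2(a,b)}{\mu_2-\mu_1}.
\]
Then $A+B=s^2$. To this relation we attach the standard Frey curve of signature $(p,p,2)$, as in \cite{DM} (see \cite{DF} for $r=5$):
\[
F=F_{a,b}\;:\;Y^2=X^3+2sX^2+AX .
\]
Its invariants are
\begin{equation}\label{E:invariants}
c_4=16(A+4B),\qquad \Delta=64A^2B,\qquad j(F)-1728=\frac{64s^2(8B-A)^2}{A^2B}.
\end{equation}
The trivial solution gives the curve
\[
F_0=F_{1,-1}\;:\;Y^2=X^3+A_0X,\qquad \frac1{A_0}=\frac1{\mu_1}-\frac1{\mu_2},
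\]
which has CM by $\Z[i]$ and good reduction away from $2r$.

\begin{lemma}\label{L:local}
Let $a,b$ be coprime integers.
\begin{enumerate}
\item[(i)] If $r\nmid a+b$, then $F$ has good reduction at $\fp_r$. If $r\mid a+b$, then $F$ has potentially good reduction at $\fp_r$, and inertia acts through a cyclic group of order $4$.
\item[(ii)] If $\fl\nmid 2r$ is a prime of $K$ dividing $a+b$, then $F$ has good reduction at $\fl$ and $a_\fl(F)=\pm a_\fl(F_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the first case $A$ and $B$ are units at $\fp_r$. In the second both are exactly divisible by $\fp_r$, so $j(F)$ is $\fp_r$-integral and $\Delta$ is exactly divisible by $\fp_r^3$.

(ii) Modulo $\fl$ we have $s\equiv 0$ and $A\equiv a^2A_0$. So the reduction of $F$ is the quadratic twist by $a$ of the reduction of $F_0$.
\end{proof}

\begin{proposition}\label{P:lowering}
In the situation of Lemma~\ref{L:factor}, suppose that $p$ is large in terms of $r$ and $m$. Then $\rhobar_{F,p}$ is absolutely irreducible, and $\rhobar_{F,p}\simeq\rhobar_{f,\mathfrak P}$ for a Hilbert newform $f$ over $K$ of parallel weight $2$ and trivial character and a prime $\mathfrak P\mid p$. The level of $f$ divides both $2^8\fp_r^2m$ and the conductor of $F$.
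\end{proposition}

\begin{proof}
Let $\fq\nmid 2r$ be a prime of $K$. It divides at most one of $A$ and $B$, so by \eqref{E:invariants} our model is minimal and semistable at $\fq$. If moreover $\fq\nmid m$, then the exponent of $\fq$ in $\Delta$ is divisible by $p$, by Lemma~\ref{L:factor}(ii). The conductor exponent is at most $2$ at $\fp_r$, and at most $8$ at the primes above $2$, which are unramified.

The curve $F$ is modular by \cite{DNS} if $r=7$ and by \cite{Yoshikawa} if $r\geq 11$. Over a Galois totally real field, an elliptic curve that is semistable above $p$ has irreducible mod~$p$ representation once $p$ exceeds a constant depending only on the field \cite[Theorem~6]{FS}. Being odd, $\rhobar_{F,p}$ is then absolutely irreducible. Level lowering, in the form \cite[Theorem~7]{FS}, removes from the conductor every multiplicative prime whose exponent in the minimal discriminant is divisible by $p$.
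\end{proof}

\section{Proof of Theorem~\ref{T:main}}

We deduce the theorem from Theorem~\ref{T:uniform}. Let $\mathcal N(x)$ be the number of $d\leq x$ in $\calD(m)$. By Landau's theorem on integers with prime factors in given residue classes,
\[
\mathcal N(x)\sim \kappa_1\,x(\log x)^{-1/(r-1)},\qquad \kappa_1>0 .
\]
For $k\in\calD(1)$, the number of these $d$ that are divisible by $k$ is $\mathcal N(x/k)\sim\mathcal N(x)/k$. Let $T\subset\calL$ be finite. By inclusion-exclusion, the $d\in\calD(m)$ that are not exactly divisible by any $\ell\in T$ have relative density
\[
\prod_{\ell\in T}\big(1-\ell^{-1}+\ell^{-2}\big).
\]
As $\calL$ has positive density, this product can be made arbitrarily small. So it suffices to show, for a fixed $\ell\in\calL$, that the $d\in\calD(m)$ which are exactly divisible by $\ell$ and admit a solution have relative density zero.

Let $(a,b,c)$ be a non-trivial primitive solution for such a $d$ and some $n\geq 2$, and let $g=\gcd(a,b)$. Since $g$ is prime to $c$, we have $d=g^rd'$ with $d'\in\calD(m)$, and $\ell\mid d'$. The triple $(a/g,b/g,c)$ is a solution for the coefficient $d'$. By Theorem~\ref{T:uniform} the pair $(a/g,b/g)$ lies in a finite set. Hence so does $d'$, which divides the non-zero integer $(a/g)^r+(b/g)^r$. Therefore there are only $O_\ell(x^{1/r})$ such $d\leq x$. \qed

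\begin{remark}
Take $\ell\in\calL$, and a prime $\ell'\equiv-1\pmod r$ that does not divide $a+b$ for any of the finitely many pairs in Theorem~\ref{T:uniform}. By Lemma~\ref{L:factor}(i), for {\it every} $d\in\calD(m)$ divisible by $\ell$ and $\ell'$, and every $n\geq 2$, there are no non-trivial solutions with $\gcd(a,b)=1$. We cannot exhibit $\ell'$, because the small exponents are handled by Faltings' theorem. Note also that our results say nothing about a coefficient with no prime factor in $\calL$, such as $d=1$.
\end{remark}

\section{Proof of Theorem~\ref{T:uniform}}

In this section we assume Theorem~\ref{T:cartan}. We consider the finitely many Hilbert newforms $f$ over $K$ of parallel weight $2$, trivial character and level dividing $2^8\fp_r^2m$. Call $f$ {\it exceptional} if its level is divisible by $\fp_r$ and it has CM by a quadratic extension $M/K$ that is unramified at $\fp_r$.

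\begin{lemma}\label{L:chebotarev}
There is a set $\calL$ of primes $\ell\equiv-1\pmod r$, of positive density, such that each $\ell\in\calL$ is the norm of a prime $\fl$ of $K$ with $a_\fl(f)^2\neq a_\fl(F_0)^2$ for all non-exceptional $f$.
\end{lemma}

\begin{proof}
For each $f$ choose a $3$-adic representation $\rho_f$ of $G_K$ attached to it, and set $t_f=(\tr\rho_f)^2/\det\rho_f$. Define $t_0$ in the same way from the Tate module of $F_0$. On $G_{K(i)}$ we have $t_0=2+\psi+\psi^{-1}$, where $\psi$ is a character of infinite order.

Let $\tau$ be an element of inertia at $\fp_r$ that topologically generates the tame quotient. It fixes a quadratic extension of $K$ if and only if that extension is unramified at $\fp_r$. By Lemma~\ref{L:local}(i) we have $t_0(\tau)=0$, whereas $t_f(\tau)=4$ if the level of $f$ is prime to $\fp_r$. Hence $\tau$ has an open neighbourhood $\Omega\subset G_{K(i)}$ with the following properties: it is disjoint from $G_{\Q(\zeta)}$; it is disjoint from $G_M$ whenever some $f$ has CM by an extension $M$ ramified at $\fp_r$; and $t_f-t_0$ has no zero on it when the level of $f$ is prime to $\fp_r$.

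We claim that, for non-exceptional $f$, the set $\Omega_f=\{g\in\Omega: t_f(g)=t_0(g)\}$ has empty interior. Suppose it contains a coset $gH$ of an open subgroup $H\subset G_{K(i)}$. Then $\fp_r$ divides the level of $f$. If $f$ has CM by $M$, then $M$ is ramified at $\fp_r$, so $t_f=0$ on $\Omega$. This gives $\psi=-1$ on $gH$, which is impossible as $\psi$ has infinite order. If $f$ does not have CM, then the image under $\rho_f$ of the commutator subgroup $[H,H]$ is Zariski dense in $\SL_2$. Since $t_0$ is constant on $g[H,H]$, the function $x\mapsto\tr(\rho_f(g)x)^2$ is constant on $\SL_2$, which is absurd. This proves the claim.

The sets $\Omega_f$ are closed in $\Omega$, so removing them leaves a non-empty open subset of $G_\Q$. It is contained in $G_K\smallsetminus G_{\Q(\zeta)}$, and the lemma follows by applying the Chebotarev density theorem to it.
\end{proof}

Let $\ell\in\calL$, $d$ and $(a,b,c)$ be as in the theorem. Replacing $c$ by a power, we may assume that $n=p$ is prime. To bound $p$ we may suppose that $p\neq\ell$ and that $p$ is large in terms of $r$ and $m$. Let $f$ be given by Proposition~\ref{P:lowering}.

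(1) Suppose that $f$ is not exceptional, and let $\fl$ be as in Lemma~\ref{L:chebotarev}. We have $\ell\mid a+b$ by Lemma~\ref{L:factor}(i), so Lemma~\ref{L:local}(ii) gives
\[
a_\fl(f)^2\equiv a_\fl(F)^2=a_\fl(F_0)^2\pmod{\mathfrak P}.
\]
Thus $p$ divides the norm of a non-zero algebraic integer of bounded degree whose conjugates are $O(\ell^2)$. Hence $p\leq\ell^{\kappa}$ for a suitable $\kappa$.

(2) Suppose that $f$ is exceptional, with CM by $M$. Then $F$ has bad reduction at $\fp_r$, so $r\mid a+b$. By Lemma~\ref{L:factor}(iii),
\[
\nu:=v(a+b)\geq p-1 .
\]
The representation $\rhobar_{F,p}$ is absolutely irreducible and, over $\overline{\F}_p$, induced from $G_M$. So its restriction to $G_M$ is a sum of two distinct characters, and $\rhobar_{F,p}(G_M)$ lies in a unique Cartan subgroup $C$, which is normalized by the whole image. Inertia at $\fp_r$ lies in $G_M$, and its image has order $4$ by Lemma~\ref{L:local}(i). Therefore Theorem~\ref{T:cartan} applies to $F$. We use it with a faithful character $\chi$ of $\Gal(K/\Q)=(\Z/r\Z)^*/\pm1$, which has order $(r-1)/2\geq 3$.

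We have $-A\equiv B\equiv abA_0\pmod{s^2}$, with $v(ab)=0$ and $v(A_0)=2/(r-1)\leq 1/3$. So \eqref{E:invariants} gives
\[
w:=j(F)-1728=\frac{2^63^4\,s^2}{ab\,A_0}+w',\qquad v(w')\geq 4\nu-1 .
\]
In particular $v(w)\geq 2\nu-1$. All conjugates of $w'$ have the same valuation, because $\fp_r$ is the only prime above $r$. Hence Theorem~\ref{T:cartan} yields
\begin{equation}\label{E:final}
2\nu+v(\Lambda)\geq 4\nu-2-\kappa_0\log p,\qquad\text{where}\quad \Lambda=\sum_\sigma\chi(\sigma)\,\sigma\Big(\frac1{\mu_1}-\frac1{\mu_2}\Big).
\end{equation}
From $\mu_k=4\sin^2(\pi k/r)$ and $\pi^2/\sin^2(\pi x)=\sum_{h\in\Z}(x+h)^{-2}$ we find
\[
\Lambda=\big(1-\overline\chi(2)\big)\,\frac{r^2}{4\pi^2}\,L(2,\chi)\neq 0 .
\]
So \eqref{E:final} gives $2(p-1)\leq \kappa_0\log p+2+v(\Lambda)$, which is false for large $p$.

This proves the bound on $p$. For the last assertion, Lemma~\ref{L:factor}(ii) shows that $(x,y)=(a,b)$ satisfies one of the finitely many equations
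\[
(m')^{p-1}\Phi_r(x,y)=z^p,\qquad m'\mid rm,\quad 2\leq p\leq\ell^\kappa .
\]
The form $\Phi_r$ has $r-1\geq 6$ distinct roots, so each of them has finitely many solutions with $x,y$ coprime, by Darmon and Granville \cite[Theorem~1]{DG}. \qed

\begin{remark}
Both standing hypotheses enter in case (2). The condition $r\nmid d$ gives $\nu\geq p-1$, and the condition $r\geq 7$ provides a non-real character of $\Gal(K/\Q)$. For real $\chi$ the main term \eqref{E:mainterm} below vanishes, so our proof does not cover $r=5$.
\end{remark}

\section{Proof of Theorem~\ref{T:cartan}}

We regard $\chi$ as an even Dirichlet character modulo $r$. By Dirichlet's theorem for $\Z[i]$ we can fix an element
\[
\varpi=u+Ni\in\Z[i]\quad\text{of prime norm, with}\quad N>0,\quad r\mid N,\quad \chi(u)^2\neq 1 .
\]
We assume from now on that $p>u^2+N^2$.

Let $X$ be the modular curve classifying pairs $(E,C)$, where $C$ is the unit group of a subalgebra of $\operatorname{End}(E[p])$ isomorphic to $\Z[i]/p$. Thus $X$ is $X_s^+(p)$ or $X_{ns}^+(p)$, according as $p\equiv 1$ or $3\pmod 4$. It is smooth over $\Z_{(r)}$. The curve with $j=1728$, together with $C=(\Z[i]/p)^*$, defines a point $P_0\in X(\Q)$. In characteristics $0$ and $r$ all automorphisms of this curve preserve $C$. Hence $X\to X(1)$ is \'etale along $P_0$, and $j-1728$ is a local parameter along $P_0$ over $\Z_{(r)}$.

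We view $X_0(p^2)$ as classifying triples $(E,L,L')$, where $L\neq L'$ are lines in $E[p]$, and we link it to $X$ by a correspondence in the spirit of Chen's isogeny~\cite{Chen}. Let $Z$ be the modular curve classifying triples $(E,y,L)$, where $y\in\operatorname{End}(E[p])$ has trace $2u$ and determinant $u^2+N^2$, and $L$ is a line with $yL\neq L$. There are finite flat maps of smooth curves over $\Z_{(r)}$,
\[
\pi_1:Z\to X,\quad (E,y,L)\mapsto(E,\F_p[y]^*),\qquad \pi_2:Z\to X_0(p^2),\quad (E,y,L)\mapsto(E,L,yL).
\]
For $g$ in $S=S_2(\Gamma_0(p^2))$ we define a regular differential on $X$ and a number,
\[
\omega_g=\pi_{1*}\pi_2^*\Big(g\,\frac{dq}{q}\Big),\qquad c(g)=\frac{\omega_g}{dj}(P_0).
\]
The linear form $c$ is defined over $\Q$.

We will need the analytic description of $\omega_g$. For $z$ in the upper half plane $\HH$ let $E_z=\C/(\Z+\Z z)$, and for $\alpha=\alpha_0+\alpha_1i\in\Z[i]$ let $\alpha(z)=\alpha_0+\alpha_1z$. The map $\alpha\mapsto\alpha(z)/p$ identifies $\Z[i]/p$ with $E_z[p]$. Then $z\mapsto(E_z,(\Z[i]/p)^*)$ uniformizes $X$ and sends $i$ to $P_0$. The map $z\mapsto(E_z,\langle1\rangle,\langle i\rangle)$ identifies $\Gamma\backslash\HH$ with $Y_0(p^2)$, where $\Gamma\subset\SL_2(\Z)$ is the group of matrices that are diagonal modulo $p$; the usual coordinate on $Y_0(p^2)$ is $z/p$. For each pair of distinct lines choose $\gamma_{L,L'}\in\SL_2(\Z)$ such that $(E_z,L,L')$ corresponds to $\gamma_{L,L'}z$. We can take its bottom row of size $O(p^2)$. The pullback of $\omega_g$ to $\HH$ is $2\pi i\,G(z)\,dz$, where
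\begin{equation}\label{E:G}
G=\frac1p\sum_{y\in\{\varpi,\overline\varpi\}}\ \sum_{L\neq yL}\ g(z/p)\big|_2\,\gamma_{L,yL}.
\end{equation}

Next consider the twisted winding element
\[
e=\sum_{b=0}^{N-1}\chi(b)\,\{b/N,\infty\}.
\]
It lies in $H_1(X_0(p^2),\Z[\chi])$, since the cusps $b/N$ are all equivalent. For a newform $f$ of level $p^2$ let $S_f=\C f$, and for a newform $f$ of level $p$ let $S_f$ be the span of $f(z)$ and $f(pz)$. Then $S$ is the orthogonal sum of the $S_f$. Let $S^e$ be the sum of those $S_f$ for which $\int_ef\neq 0$.

If $f=\sum a_kq^k$ and $N=hr$, then $\int_ef$ is a constant times the value at $s=1$ of $\sum_k a_{hk}\overline\chi(k)k^{-s}$. By the Hecke relations, this series is the product of $L(f,\overline\chi,s)$ and a finite Dirichlet polynomial. As $f$ has real coefficients, we conclude that
\begin{equation}\label{E:Lvalue}
S_f\subset S^e\quad\Longrightarrow\quad L(f,\chi,1)\neq 0\ \text{ and }\ L(f,\overline\chi,1)\neq 0 .
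\end{equation}
For $f$ of level $p$, replacing $b$ by $pb$ gives
\begin{equation}\label{E:old}
\int_e f(pz)\,dz=\frac{\overline\chi(p)}{p}\int_ef(z)\,dz .
\end{equation}

The following proposition is proved in the next section.

\begin{proposition}\label{P:nonvanishing}
For large $p$, the linear form $c$ is not identically zero on $S^e$.
\end{proposition}

The next three lemmas turn it into an $r$-adic estimate.

\begin{lemma}\label{L:span}
The space $S^e$ is spanned by forms $\sum b_kq^k$ with $b_k\in\Z[\chi]$, such that all conjugates of $b_k$ are $O(k^2)$, uniformly in $p$.
\end{lemma}

\begin{proof}
The space $S$ has a basis of normalized eigenforms for all the operators $T_k$, including $T_p=U_p$. It consists of the newforms $f$ of levels $p$ and $p^2$, and the forms $f(z)-a_pf(pz)$ with $f$ of level $p$. Write $e=\sum_he_h$ for the corresponding decomposition in homology. Since $\chi$ is even, $e$ is fixed by the involution $z\mapsto-\overline z$, so $e_h\neq0$ if and only if $\int_eh\neq 0$. By \eqref{E:old} and $a_p=\pm1$, this happens exactly when $h\in S^e$. Hence $S^e$ is spanned by the forms
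\[
\sum_{k\geq 1}\varphi(T_ke)\,q^k=\sum_h\varphi(e_h)\,h ,
\]
as $\varphi$ runs over any spanning set of linear forms on the homology of $X_0(p^2)$ relative to the cusps.

By Manin's presentation~\cite{Manin}, such a linear form is a function on Manin symbols that satisfies the two-term and three-term relations. In other words, it is a flow on the finite graph whose edges are given by the former relations and whose vertices are given by the latter. Flows are spanned by simple cycles, so we may take $\varphi$ with values in $\{0,\pm1\}$ on Manin symbols. Now $T_k\{b/N,\infty\}$ is a sum of $O(k\log 2k)$ symbols $\{x,\infty\}$ where $x$ has denominator at most $kN$. By continued fractions, each of them is a sum of $O(\log 2k)$ Manin symbols. The bound follows.
\end{proof}

\begin{lemma}\label{L:denominators}
Let $H$ be a modular form of weight $2$ on $\Gamma(p)$ whose expansion at $\infty$ has coefficients in $\Z$. Then $p^3H|_2\gamma$ has coefficients in $\Z[\zeta_p]$ for every $\gamma\in\SL_2(\Z)$.
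\end{lemma}

\begin{proof}
This is a standard argument. By the $q$-expansion principle the coefficients lie in $\Z[\zeta_p,1/p]$. Consider the regular model of a connected component of $X(3p)$ over $W(\overline\F_p)[\zeta_p]$ \cite[Chapter~13]{KM}. Its special fibre is reduced, with $p+1$ components $D_0,\dots,D_p$. Each has degree $p(p-1)$ over $X(3)$, and they all meet above each of the $h$ supersingular points of $X(3)$. The Hodge bundle has degree $h/(p-1)$ on $X(3)$, so its square has degree $2ph$ on each $D_k$.

Let $n_k$ be the order of $H$ along $D_k$. It is the least $(1-\zeta_p)$-adic valuation of a coefficient of $H$ at any cusp on $D_k$. Say $n_0$ is the smallest of the $n_k$. Subtracting $n_0$ times the fibre from the divisor of $H$ and intersecting with $D_0$, we get $h\sum_k(n_k-n_0)\leq 2ph$. Some $n_k$ is non-negative, hence $n_0\geq-2p\geq-3(p-1)$.
\end{proof}

\begin{lemma}\label{L:small}
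For large $p$ there is $g\in S^e$, with coefficients in $\Z[\chi]$, such that $c(g)\neq0$ and $v(c(g))\ll\log p$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:nonvanishing}, one of the forms $g$ of Lemma~\ref{L:span} has $c(g)\neq 0$. We have $c(g)\in\Q(\chi)$. Let $G$ be as in \eqref{E:G} and $\theta=(2\pi i)^{-1}d/dz$. Both $G$ and $\theta j$ vanish at $i$, and Ramanujan's identities give $\theta^2j(i)=864E_4(i)$. Therefore
\[
c(g)=\frac{\theta G(i)}{864\,E_4(i)}.
\]

For $z$ near $i$, the points $(\gamma_{L,L'}z)/p$ have imaginary part $\gg p^{-5}$. So the bound on the coefficients of $g$ and Cauchy's estimate give $|c(g)|\leq p^{O(1)}$. The same holds for the conjugates of $c(g)$, which are the values of $c$ at the conjugates of $g$.

Write $g$ as a $\Z[\chi]$-linear combination of forms with coefficients in $\Z$. By Lemma~\ref{L:denominators}, the expansions of $p^4G$ at all cusps have algebraic integer coefficients. The same is then true for the weight $4$ form $G_4=p^5(6\theta G-E_2G)$ on $\Gamma(p)$. Hence the modular function $G_4^3/\Delta$, where $\Delta$ now denotes the discriminant form, is integral over $\Z[j]$. Its value at $i$ is $1728\,(6\cdot864\,p^5c(g))^3$.

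It follows that $12\cdot6\cdot864\,p^5c(g)$ is a non-zero integer of $\Q(\chi)$ with norm at most $p^{O(1)}$. Its valuation is therefore $O(\log p)$.
\end{proof}

We can now prove the theorem. Let $E$, $C$ and $w$ be as in its statement. All conjugates of $w$ have the same valuation, so there is nothing to prove if $v(w)\leq\kappa_0\log p$. We thus assume $v(w)\geq1$.

Then $E$ has potentially good reduction at $\fp_r$, and its reduction $\widetilde E$ has $j$-invariant $1728$. Inertia acts on $E[p]\simeq\widetilde E[p]$ through automorphisms of $\widetilde E$ \cite[Theorem~2]{ST}. By hypothesis, $C$ contains the automorphism $i$ of order $4$, which is not a scalar. So $C=(\Z[i]/p)^*$, and $(E,C)$ defines a point $P\in X(K)$ with the same reduction as $P_0$. Since $r$ is totally ramified in $K$, all the conjugates $\sigma P$ have this reduction too.

Embed $\Qbar$ in $\Qbar_r$ by means of $v$. For $g\in S$ with algebraic coefficients, let $\log_g$ be the $r$-adic logarithm on $J_0(p^2)$ attached to the differential $g\,dq/q$. We extend it linearly to $J_0(p^2)(K)\otimes\Qbar$. For $g\in S_f$ it factors through the $f$-isotypic component for the Hecke operators prime to $p$. Kato's theorem \cite[Theorem~14.2]{Kato}, applied to the twists of $f$, says that this component has trivial $\chi$- and $\overline\chi$-eigenspaces under $\Gal(K/\Q)$ when $L(f,\chi,1)$ and $L(f,\overline\chi,1)$ are non-zero. By \eqref{E:Lvalue} we obtain
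\begin{equation}\label{E:kato}
\sum_\sigma\chi(\sigma)\log_g(\sigma x)=0\qquad\text{for all } x\in J_0(p^2)(K)\ \text{ and }\ g\in S^e .
\end{equation}

Take $g$ as in Lemma~\ref{L:small} and $x=\pi_{2*}\pi_1^*[P-P_0]$. By the $q$-expansion principle, $\omega_g$ is regular on $X$ over $\Z_{(r)}[\chi]$. So on the residue disc of $P_0$ we have
\[
\omega_g=\sum_{k\geq0}c_k\,(j-1728)^k\,dj,\qquad c_0=c(g),\quad v(c_k)\geq 0 .
\]
By functoriality, $\log_g(\sigma x)$ is the integral of $\omega_g$ from $P_0$ to $\sigma P$, which is computed term by term. Thus \eqref{E:kato} becomes
\[
c(g)\sum_\sigma\chi(\sigma)\sigma(w)=-\sum_{k\geq1}\frac{c_k}{k+1}\sum_\sigma\chi(\sigma)\sigma(w)^{k+1}.
\]
Every term on the right has valuation at least $2v(w)$, and $v(c(g))\ll\log p$. \qed

\section{Proof of Proposition~\ref{P:nonvanishing}}

We show that $c$ does not vanish on the cusp form dual to $e$. Formally this form is a Poincar\'e series over the lifts of $e$ to $\HH$, analogous to those of Kudla and Millson~\cite{KuM} for closed geodesics. The series does not converge absolutely, so we truncate it using Selberg's bound $\lambda_1\geq3/16$ \cite{Selberg}. We work on $Y=\Gamma\backslash\HH$, which has area $O(p^2)$.

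(1) We first describe the lifts of $e$. Consider the pairs $(\alpha,\beta)\in\Z[i]^2$, up to a common sign, such that
\[
\gcd(\alpha_0,\alpha_1)=1\qquad\text{and}\qquad \im(\overline\alpha\beta)=\alpha_0\beta_1-\alpha_1\beta_0=N .
\]
For such a pair there is an integer $t$, unique modulo $N$, with $\beta\equiv t\alpha\pmod N$. We set $\chi(\alpha,\beta)=\chi(t)$. Let $\fg(\alpha,\beta)$ be the geodesic from the zero of $\beta(z)$ to the zero of $\alpha(z)$ in $\mathbb P^1(\Q)$. We have
\begin{equation}\label{E:geodesic}
d\log\frac{\beta(z)}{\alpha(z)}=\frac{N\,dz}{\alpha(z)\beta(z)},\qquad \cosh\operatorname{dist}\big(z,\fg(\alpha,\beta)\big)=\frac{|\alpha(z)\beta(z)|}{N\im z}.
\end{equation}
The group $\SL_2(\Z)$ permutes the pairs, preserving $t$. The pair $(1,Ni-pb)$ gives the geodesic from $pb/N$ to $\infty$, with weight $\chi(p)\chi(b)$. For $0\leq b<N$, these pairs represent the $\Gamma$-orbits of pairs with $\alpha\in\langle1\rangle$ and $\beta\in\langle i\rangle$ modulo $p$. Hence the inverse image of $\chi(p)e$ in $\HH$ is
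\[
\widetilde e=\sum_{\alpha\in\langle1\rangle,\ \beta\in\langle i\rangle}\chi(\alpha,\beta)\,\fg(\alpha,\beta).
\]

(2) Next we construct the dual form. Let $I$ be a function on $\HH$ which is locally constant off $\widetilde e$, and which increases by $\chi(\alpha,\beta)$ on crossing $\fg(\alpha,\beta)$ from right to left. For $\gamma\in\Gamma$, the difference $I(\gamma z)-I(z)$ is constant. Up to a fixed sign, it is the intersection number of $\chi(p)e$ with the loop defined by $\gamma$. As $e$ is a cycle, it vanishes for parabolic $\gamma$.

The oscillation of $I$ on hyperbolic balls of radius $2$ is $O(1)$, uniformly in $p$. Indeed, a ball that is $\SL_2(\Z)$-equivalent to a subset of a fixed compact set meets $O(1)$ geodesics, by \eqref{E:geodesic}. Any other ball lies in a horoball equivalent to $\{\im z>N\}$, and only geodesics ending at its cusp enter this horoball. There $I$ is periodic, and one period contains at most $2N$ geodesics, because $e$ has at most $2N$ ends.

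Let $I_1$ be the convolution of $I$ with a fixed smooth radial kernel of mass $1$ supported in radius $1$. Then $I-I_1$ and $dI_1$ are $\Gamma$-invariant and pointwise $O(1)$, so their $L^2$-norms on $Y$ are $O(p)$. The Hodge decomposition gives $dI_1=\eta+dU_1$, where $\eta$ is a square-integrable harmonic form and $U_1$ has mean zero. By Selberg's bound, $\|U_1\|\ll\|dU_1\|\leq\|dI_1\|\ll p$. Setting $V=I_1-U_1$ and $U=I-V$, we obtain
\begin{equation}\label{E:hodge}
V=I-U,\qquad dV=\eta,\qquad U\in L^2(Y),\quad \|U\|\ll p,
\end{equation}
with $V$ harmonic on $\HH$.

The form $\eta$ extends to $X_0(p^2)$, and its periods show that it is Poincar\'e dual to $\pm\chi(p)e$. Let $W$ be its holomorphic part, viewed as an element of $S$. Suppose $\int_ef=0$. By \eqref{E:old}, the integral over $e$ of every differential in $S_f$ vanishes. So does that of its complex conjugate, because $e$ is fixed by $z\mapsto-\overline z$. Hence $W$ is orthogonal to $S_f$, and this proves $W\in S^e$.

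(3) We now approximate $W$ by a finite sum. Fix $z\in\HH$ and $R\geq1$, and use the disc coordinate $\xi=(z'-z)/(z'-\overline z)$ centred at $z$. The circle of hyperbolic radius $R$ is $|\xi|=\varrho$, where $\varrho=\tanh(R/2)$. For a function $h$ on $\HH$ define a covector at $z$ by
\[
A_Rh(z)=\Big(\frac1{2\pi}\int_0^{2\pi}h(\xi=\varrho e^{i\phi})\,e^{-i\phi}\,d\phi\Big)\,d\xi .
\]
The operator $A_R$ sends functions to $(1,0)$-forms, kills constants and commutes with $\SL_2(\mathbb R)$. We apply it to the three terms of \eqref{E:hodge}.

Since $V$ is harmonic, $A_RV=\varrho\,W$.

On $\Gamma\backslash\SL_2(\mathbb R)$, the operator $A_R$ is, up to a constant, the geodesic flow for time $R$ followed by the projection to weight $2$. By Selberg's bound, the non-trivial spherical representations occurring in $L^2(\Gamma\backslash\SL_2(\mathbb R))$ have matrix coefficients in $L^{4+\epsilon}$. By \cite{CHH}, their matrix coefficients between unit vectors of pure weight are $O(R^{1/2}e^{-R/4})$. Therefore $\|A_RU\|\ll p\,e^{-R/5}$.

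On the ball of radius $R$ about $z$, the function $I$ is a constant plus a finite sum of terms $\chi(\alpha,\beta)\mathbf 1_\fg$, where $\mathbf 1_\fg$ is the indicator function of the left side of $\fg=\fg(\alpha,\beta)$. Let $2\phi_R$ be the angle of the arc of our circle lying beyond $\fg$. It increases with $R$ to a limit $2\phi_\infty\leq\pi$, and the midpoint of the arc has a fixed direction. So $A_R\mathbf 1_\fg(z)$ is $\sin\phi_R$ times a covector independent of $R$. In the limit $R=\infty$ it is the $(1,0)$-derivative of the harmonic function with the same boundary values as $\mathbf 1_\fg$, namely $\pi^{-1}\arg(\beta(z)/\alpha(z))$. Hence, by \eqref{E:geodesic},
\[
A_R\mathbf 1_\fg=\frac{\vartheta_R(z,\fg)}{2\pi i}\,\frac{N\,dz}{\alpha(z)\beta(z)},\qquad \vartheta_R=\frac{\sin\phi_R}{\sin\phi_\infty}\in[0,1].
\]
Here $\vartheta_R(z,\fg)=0$ if $\operatorname{dist}(z,\fg)\geq R$, and $\vartheta_R(z,\fg)\to1$ as $R\to\infty$, uniformly when $\operatorname{dist}(z,\fg)$ is bounded. Altogether,
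\begin{equation}\label{E:truncated}
2\pi i\varrho\,W=\sum_{\alpha\in\langle1\rangle,\ \beta\in\langle i\rangle}\chi(\alpha,\beta)\,\vartheta_R(z,\fg(\alpha,\beta))\,\frac{N\,dz}{\alpha(z)\beta(z)}\;-\;2\pi i\,A_RU .
\end{equation}

(4) Finally we sum over the correspondence. Take $R=20\log p$ and let $\mathcal B$ be the ball of radius $1$ about $i$. As in \eqref{E:G}, we obtain $2\pi i\varrho\,\omega_W$ on $\mathcal B$ by adding the pullbacks of \eqref{E:truncated} under the matrices $\gamma_{L,yL}$. There are at most $2(p+1)$ of them, and each maps $\mathcal B$ to $Y$ with bounded multiplicity. So the contribution of $A_RU$ has $L^2$-norm $O(p^2e^{-R/5})=O(p^{-2})$ on $\mathcal B$.

Pulling back by $\gamma_{L,yL}$ changes the condition of summation to $\alpha\in L$, $\beta\in yL$. Write $\overline\alpha\beta=k+Ni$. A pair satisfies this condition for some $L$ exactly when $\overline\alpha\beta\in\F_p^*\,y$ modulo $p$. For $y=\varpi$ this means $k\equiv u$, and for $y=\overline\varpi$ it means $k\equiv-u$. So we are summing over all pairs with $k\equiv\pm u\pmod p$, each counted once.

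On $\mathcal B$ we have $|\alpha(z)\beta(z)|\asymp|k+Ni|$. By \eqref{E:geodesic}, only pairs with $|k|\ll e^R=p^{20}$ contribute. By the divisor bound there are $O(p^{1/2})$ pairs for each such $k$. Hence the terms with $k\neq\pm u$ contribute
\[
\ll p^{1/2}\sum_{1\leq h\ll p^{19}}\frac1{hp}\ll p^{-1/2}\log p .
\]

It remains to consider $\overline\alpha\beta\in\{\varpi,-\overline\varpi\}$. Since $\varpi$ has prime norm, the pairs are
\[
(\varepsilon,\varepsilon\varpi),\quad(\varepsilon,-\varepsilon\overline\varpi)\quad\text{with weight }\chi(u),\qquad(\varepsilon\overline\varpi,\varepsilon),\quad(\varepsilon\varpi,-\varepsilon)\quad\text{with weight }\overline\chi(u),
\]
where $\varepsilon\in\{1,i\}$. They do not depend on $p$. In the coordinate $\xi=(z-i)/(z+i)$ we have $\alpha(z)=(\alpha-\overline\alpha\xi)/(1-\xi)$. Putting $\lambda=(\overline\varpi/\varpi)^2$ and using \eqref{E:geodesic}, we conclude that, as $p\to\infty$, the holomorphic differential $2\pi i\,\omega_W$ converges in $L^2(\mathcal B)$ to
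\begin{equation}\label{E:mainterm}
\big(\chi(u)-\overline\chi(u)\big)\;d\log\frac{(1-\lambda\xi^2)(1-\lambda^{-1}\xi^2)}{(1-\xi^2)^2}.
\end{equation}

The coefficient of $\xi\,d\xi$ in \eqref{E:mainterm} is $2(\chi(u)-\overline\chi(u))(2-\lambda-\lambda^{-1})$. It is non-zero, because $\chi(u)^2\neq1$ and $\lambda\neq1$. Convergence of holomorphic differentials in $L^2$ implies convergence of their Taylor coefficients. So, for large $p$, the coefficient of $\xi\,d\xi$ in $\omega_W$ is non-zero. As $dj$ has a simple zero at $\xi=0$, this says that $c(W)\neq0$. \qed

\end{document}
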